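\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\snr}{{\rm snr}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Achievable Sum Rate of MIMO MMSE Receivers:\\ A Proof by a Common Root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a simple proof of the theorem of McKay, Collings and Tulino which expresses the achievable sum rate of a multiple-input multiple-output (MIMO) linear minimum mean-squared error (MMSE) receiver through ergodic mutual informations of optimal receivers. We hold the receive filter fixed and vary the power of one stream. The filter output power and the determinant of the received covariance are then affine functions with a common root. They are therefore proportional, and the theorem follows. The proof starts from the channel model and inverts no matrix. It needs no closed form for the signal to interference plus noise ratio, no determinant identity beyond the defining properties, and no information-theoretic argument. It covers all antenna configurations, signal to noise ratios and fading distributions.
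\end{abstract}

\section{Introduction}

The study of multiple-input multiple-output (MIMO) links is built on the log-determinant mutual information of \cite{telatar,foschini}, whose mean is now known for many fading models. That quantity describes an optimal receiver. A much cheaper design applies a linear minimum mean-squared error (MMSE) filter and decodes each stream separately. Its rate is set by the signal to interference plus noise ratio (SINR) of each stream, and the distribution of this ratio is seldom tractable.

McKay, Collings and Tulino \cite[Theorem 1]{mct} showed that the distribution is not needed. They wrote the MMSE sum rate in terms of the ergodic mutual informations of the channel and of its submatrices with one column deleted, and from this obtained their results for Rayleigh and Rician fading. Rusek and Edfors \cite{rusek} later extended the formula to channel shortening receivers.

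Underlying the theorem is a classical fact about a single channel realization: one plus the SINR is a ratio of two determinants. Several derivations are available. The one in \cite{mct} quotes a formula for the SINR in terms of a diagonal entry of an inverse matrix \cite{verdu}, and then applies Cramer's rule. Another, and the shortest that we know, writes the SINR as a quadratic form in the inverse interference covariance \cite[Ch.~8]{tse} and applies the matrix determinant lemma. A third combines the chain rule of mutual information with the sufficiency of the MMSE estimate, following Guess and Varanasi \cite{guess} and Forney \cite{forney}. Each of these evaluates the SINR, or the corresponding rate, as an intermediate quantity and then calls on a separate result to convert it into determinants.

In this paper, we show that both stages can be dropped. By its definition, one plus the SINR is the factor by which the filter output power grows when the stream is switched on. The determinant of the received covariance grows by the same factor, because both quantities are affine in the power of the stream and they vanish at the same point.

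The two ingredients are old. That a determinant is affine along a rank-one direction is part of Cauchy's formula for rank-one perturbations \cite[Sec.~0.8]{horn}. That the optimal filter is a null vector of a pencil of covariance matrices is the generalized eigenvector description of maximum-SINR beamforming (see, e.g., \cite{vantrees}), which is the earlier idea closest to ours. Our contribution is only to combine them so that neither side of the identity has to be evaluated. We have not seen this argument elsewhere, though one so elementary may well have been noticed before.

Section \ref{sec:model} sets out the model. Section \ref{sec:main} states and proves the theorem, and Section \ref{sec:compare} compares the proof with the existing ones. Section \ref{sec:conc} concludes.

\section{Signal Model and MMSE Sum Rate} \label{sec:model}

We use the model of \cite{mct}, with $N_t$ transmit antennas, $N_r$ receive antennas and total signal to noise ratio $\snr>0$. After the symbols and the noise are scaled to unit variance, which changes no SINR, the received vector is
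\begin{align}
\mathbf{r} = \bG \mathbf{a} + \mathbf{n}, \qquad \bG = \sqrt{\frac{\snr}{N_t}}\, \bH .
\end{align}
Here $\mathbf{a} \sim \mathcal{CN}(\mathbf{0},\bI_{N_t})$, $\mathbf{n} \sim \mathcal{CN}(\mathbf{0},\bI_{N_r})$ and the $N_r \times N_t$ channel $\bH$ are independent. The receiver knows $\bH$, whose distribution is arbitrary subject to
\begin{align} \label{eq:norm}
E_{\bH}\left[ {\rm tr}(\bH\bH^\dagger) \right] = N_r N_t .
\end{align}
An optimal receiver achieves the mutual information
\begin{align} \label{eq:opt}
I^{\rm opt}(\snr,N_r,N_t,\bH) = \log_2 \det\left( \bI_{N_r} + \frac{\snr}{N_t}\bH\bH^\dagger \right),
\end{align}
whose mean we denote by $I^{\rm opt}(\snr,N_r,N_t)$. Both are taken to be zero for a channel with no columns.

Let $\bg_i$ be the $i$th column of $\bG$, and let $\bH_i$ be the matrix left when column $i$ is deleted from $\bH$. Given $\bH$, the covariances of $\mathbf{r}$ with and without stream $i$ are the positive-definite matrices
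\begin{align} \label{eq:cov}
\bC = \bI_{N_r} + \frac{\snr}{N_t}\bH\bH^\dagger, \qquad
\bC_i = \bC - \bg_i\bg_i^\dagger = \bI_{N_r} + \frac{\snr}{N_t}\bH_i\bH_i^\dagger .
\end{align}
The MMSE receiver estimates $a_i$ by $\bw_i^\dagger\mathbf{r}$, where $\bw_i$ minimizes
$E[\,|a_i - \bw^\dagger\mathbf{r}|^2 \mid \bH\,] = 1 - \bw^\dagger\bg_i - \bg_i^\dagger\bw + \bw^\dagger\bC\bw$.
Completing the square shows that $\bw_i$ is the solution of the normal equation
\begin{align} \label{eq:normal}
\bC\bw_i = \bg_i .
\end{align}
The filter output has total power $\bw_i^\dagger\bC\bw_i$, of which $\bw_i^\dagger\bC_i\bw_i$ is interference and noise. By definition, then, the SINR $\gamma_i$ satisfies
\begin{align} \label{eq:sinr}
1+\gamma_i = \frac{\bw_i^\dagger\bC\bw_i}{\bw_i^\dagger\bC_i\bw_i},
\end{align}
with $\gamma_i = 0$ when $\bg_i=\mathbf{0}$. Separate decoding of the streams gives the sum rate
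\begin{align} \label{eq:rate}
I^{\rm mmse}(\snr,N_r,N_t) = \sum_{i=1}^{N_t} E_{\bH}\left[ \log_2(1+\gamma_i) \right].
\end{align}

\section{Direct Derivation of the Achievable Sum Rate of MIMO MMSE Receivers} \label{sec:main}

In this section, we prove the main theorem of \cite{mct} directly from (\ref{eq:normal}) and (\ref{eq:sinr}), and then interpret the argument.

\subsection{Exact Characterization}

\begin{theorem}[McKay, Collings and Tulino] \label{th:main}
For all $N_r, N_t \geq 1$ and $\snr>0$,
\begin{align} \label{eq:main}
I^{\rm mmse}(\snr,N_r,N_t) &= N_t\, E_{\bH}\left[ I^{\rm opt}(\snr,N_r,N_t,\bH) \right] \nonumber\\
&\quad - \sum_{i=1}^{N_t} E_{\bH_i}\left[ I^{\rm opt}\left( \frac{N_t-1}{N_t}\snr, N_r, N_t-1, \bH_i \right) \right].
\end{align}
\end{theorem}

\begin{IEEEproof}
Fix $\bH$ and $i$, and write $\bg=\bg_i$ and $\bw=\bw_i$. We claim that
\begin{align} \label{eq:key}
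1+\gamma_i = \frac{\det\bC}{\det\bC_i}.
\end{align}
Both sides are $1$ if $\bg=\mathbf{0}$, so suppose $\bg\neq\mathbf{0}$, and hence $\bw\neq\mathbf{0}$. Set
\begin{align}
\bC(t) = \bC - t\,\bg\bg^\dagger, \qquad p(t) = \bw^\dagger\bC(t)\bw, \qquad d(t) = \det\bC(t).
\end{align}

\emph{Both $p$ and $d$ are affine in $t$.} For $p$ this is clear. For $d$, expand the determinant by linearity in each column. Every column of $\bg\bg^\dagger$ is a multiple of $\bg$, so any term that uses two of them is zero.

\emph{They have a common root.} By (\ref{eq:normal}), $\bg^\dagger\bw = \bw^\dagger\bC\bw>0$ and
\begin{align} \label{eq:null}
\bC(t)\bw = (1 - t\,\bg^\dagger\bw)\,\bg .
\end{align}
Thus $\bC(t_0)\bw=\mathbf{0}$ at $t_0 = 1/(\bg^\dagger\bw)$, and so $p(t_0)=d(t_0)=0$.

Since $\bC(1)=\bC_i$ is positive definite, $p(1)$ and $d(1)$ are nonzero. Two nonzero affine functions with a common root are proportional. Hence $p(0)/p(1) = d(0)/d(1)$, which by (\ref{eq:sinr}) is (\ref{eq:key}).

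Now take logarithms in (\ref{eq:key}), average over $\bH$, and sum over $i$. By (\ref{eq:opt}) and (\ref{eq:cov}), $\log_2\det\bC$ and $\log_2\det\bC_i$ are the two mutual informations in (\ref{eq:main}). Their means can be taken separately, since both lie between $0$ and $\frac{\snr}{N_t}{\rm tr}(\bH\bH^\dagger)\log_2 e$, which is integrable by (\ref{eq:norm}).
\end{IEEEproof}

\begin{corollary}[{\cite[Corollary 1]{mct}}]
If the entries of $\bH$ are independent and identically distributed, then
\begin{align}
I^{\rm mmse}(\snr,N_r,N_t) = N_t\left( I^{\rm opt}(\snr,N_r,N_t) - I^{\rm opt}\left( \frac{N_t-1}{N_t}\snr, N_r, N_t-1 \right) \right).
\end{align}
\end{corollary}
\begin{IEEEproof}
All the matrices $\bH_i$ in (\ref{eq:main}) have the same distribution.
\end{IEEEproof}

\subsection{Interpretation}

The matrix $\bC(t)$ is the received covariance when stream $i$ is sent at power $1-t$, and $p(t) = p(1)\left(1+(1-t)\gamma_i\right)$ is the resulting output power of the fixed filter. Extrapolating to the fictitious negative power $-1/\gamma_i$ makes this output power zero. For the MMSE filter, (\ref{eq:null}) shows that the whole vector $\bC(t)\bw$ vanishes there, and this is what forces the determinant to vanish too.

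For example, take $\snr=N_r=N_t=2$ and $i=1$, with
\begin{align}
\bH = \begin{pmatrix} 1&1\\0&1 \end{pmatrix}, \qquad
\bC(t) = \begin{pmatrix} 3-t&1\\1&2 \end{pmatrix}, \qquad
\bw = \frac{1}{5}\begin{pmatrix} 2\\-1 \end{pmatrix}.
\end{align}
Then $d(t)=5-2t$ and $p(t)=\frac{2}{25}(5-2t)$, so $1+\gamma_1=5/3$. This matches the output signal, interference and noise powers, which are $4/25$, $1/25$ and $5/25$.

The proof of (\ref{eq:key}) uses only that $\bC_i$ is positive definite and that $\bC=\bC_i+\bg_i\bg_i^\dagger$. It therefore applies unchanged to unequal stream powers, to colored noise and to co-channel interference. Gaussianity serves only to give (\ref{eq:opt}) and (\ref{eq:rate}) their meaning as rates.

\section{Comparison with Existing Derivations} \label{sec:compare}

We now list what each earlier proof needs in order to reach (\ref{eq:key}) from the same starting point, namely the normal equation (\ref{eq:normal}) and the definition (\ref{eq:sinr}).

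\subsection{Derivation by Cofactors}

The proof in \cite{mct} begins with the quoted formula
\begin{align} \label{eq:invdiag}
1+\gamma_i = \frac{1}{\left[ (\bI_{N_t}+\bG^\dagger\bG)^{-1} \right]_{i,i}},
\end{align}
which is normally obtained from the matrix inversion lemma and a calculation of the output powers. It then applies the cofactor formula for an inverse. This yields determinants of sizes $N_t$ and $N_t-1$, which are converted to the form (\ref{eq:opt}) by the identity $\det(\bI+\mathbf{A}\mathbf{B})=\det(\bI+\mathbf{B}\mathbf{A})$. If (\ref{eq:invdiag}) and these two identities are granted, that proof is also only a few lines long. The gain here is that none of the three is needed.

For completeness, we confirm that our $\gamma_i$ is the quantity used in \cite{mct}. This plays no part in the proof of Theorem \ref{th:main}.

\begin{proposition} \label{pr:agree}
The SINR defined by (\ref{eq:normal}) and (\ref{eq:sinr}) satisfies (\ref{eq:invdiag}).
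\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Derivation by a Rank-One Update}

This route first shows that $\bw_i$ is proportional to $\bC_i^{-1}\bg_i$, and deduces that $\gamma_i=\bg_i^\dagger\bC_i^{-1}\bg_i$ \cite[Ch.~8]{tse}. It then invokes the matrix determinant lemma,
\begin{align}
\det(\bC_i+\bg_i\bg_i^\dagger) = (1+\bg_i^\dagger\bC_i^{-1}\bg_i)\det\bC_i ,
\end{align}
which in turn is usually proved by a block factorization and the product rule for determinants. The first two steps can be shortened by working with $\bC$ in place of $\bC_i$, but the lemma is still required. Our proof needs only the fact that $d(t)$ has degree at most one. Its slope, which is what the lemma supplies, is never calculated.

\subsection{Derivation by Mutual Information}

This route shows that the MMSE estimate is a sufficient statistic, so that $\log_2(1+\gamma_i)=I(a_i;\mathbf{r})$ for a fixed channel \cite{guess,forney}. It then uses the chain rule $I(a_i;\mathbf{r}) = I(\mathbf{a};\mathbf{r}) - I(\mathbf{a};\mathbf{r}\mid a_i)$ and the entropy formula for Gaussian vectors. It explains the operational meaning of (\ref{eq:main}) well, but relies on those three results and on Gaussian inputs.

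\section{Concluding Remarks} \label{sec:conc}

We proved the sum rate theorem of McKay, Collings and Tulino, in its full generality, by observing that two affine functions share a root. Apart from its positivity on positive-definite matrices, the proof of the key identity (\ref{eq:key}) uses just two properties of the determinant: it is linear in each column, and it vanishes when the columns are dependent. The earlier proofs are already short, so the simplification lies mainly in removing the intermediate SINR formulas and the auxiliary identities on which they depend. We have not revisited the asymptotic and channel-specific results of \cite{mct}, which are derived there from Theorem \ref{th:main}.

\appendix[Proof of Proposition \ref{pr:agree}]

Write $\bg=\bg_i$ and $\bw=\bw_i$, and let $\mathbf{e}_i$ be the $i$th standard basis vector. By (\ref{eq:normal}),
\begin{align}
(\bI_{N_t}+\bG^\dagger\bG)(\mathbf{e}_i-\bG^\dagger\bw) = \mathbf{e}_i + \bG^\dagger\bg - \bG^\dagger\bC\bw = \mathbf{e}_i .
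\end{align}
Hence $\mathbf{e}_i-\bG^\dagger\bw$ is the $i$th column of $(\bI_{N_t}+\bG^\dagger\bG)^{-1}$, and its $i$th entry is $1-\bg^\dagger\bw$. If $\bg=\mathbf{0}$, this entry is $1$ and $\gamma_i=0$, as required. Otherwise, (\ref{eq:null}) at $t=1$ gives $\bC_i\bw=(1-\bg^\dagger\bw)\bC\bw$. Multiplying on the left by $\bw^\dagger$ and using (\ref{eq:sinr}) gives $1-\bg^\dagger\bw = 1/(1+\gamma_i)$, which is (\ref{eq:invdiag}).

\begin{thebibliography}{10}

\bibitem{telatar}
\.{I}.~E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol.~10, no.~6, pp.~585--595, 1999.

\bibitem{foschini}
G.~J. Foschini and M.~J. Gans, ``On limits of wireless communications in a fading environment when using multiple antennas,'' \emph{Wireless Pers. Commun.}, vol.~6, pp.~311--335, 1998.

\bibitem{mct}
M.~R. McKay, I.~B. Collings, and A.~M. Tulino, ``Achievable sum rate of MIMO MMSE receivers: A general analytic framework,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, pp.~396--410, 2010; arXiv:0903.0666.

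\bibitem{rusek}
F.~Rusek and O.~Edfors, ``An information theoretic characterization of channel shortening receivers,'' arXiv:1402.7258, 2014.

\bibitem{verdu}
S.~Verd\'{u}, \emph{Multiuser Detection}. Cambridge Univ. Press, 1998.

\bibitem{tse}
D.~Tse and P.~Viswanath, \emph{Fundamentals of Wireless Communication}. Cambridge Univ. Press, 2005.

\bibitem{guess}
T.~Guess and M.~K. Varanasi, ``An information-theoretic framework for deriving canonical decision-feedback receivers in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~1, pp.~173--187, 2005.

\bibitem{forney}
G.~D. Forney, Jr., ``Shannon meets Wiener II: On MMSE estimation in successive decoding schemes,'' arXiv:cs/0409011, 2004.

\bibitem{horn}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd~ed. Cambridge Univ. Press, 2013.

\bibitem{vantrees}
H.~L. Van Trees, \emph{Optimum Array Processing}. Wiley, 2002.

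\end{thebibliography}

\end{document}
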